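\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[Optimal growth conditions for symmetry]{Optimal growth conditions for the symmetry and monotonicity of solutions of low Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $-\Delta u=f(|x|,u)$ in a radial planar domain. Suppose that $u$ is invariant under the rotation of angle $2\pi/k$ and has Morse index at most two among functions with this invariance. Gladiali proved that, if $f$ or $f'$ is convex and $|\nabla u|\in L^2$, then $u$ is either radial, or symmetric and strictly monotone in the angle on sectors of opening $\pi/k$. We replace the finiteness of the energy by $u=o(|x|^{\sqrt3k/2})$ when $f$ is convex, and by $u=o(|x|^k)$ when $f'$ is convex. Both conditions are optimal: the conclusion fails if $o$ is replaced by $O$. The results are proved in an integral form which allows an isolated singularity and holds in every dimension. For the usual power and exponential nonlinearities in the plane, no condition at infinity is needed.
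\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Morse index, angular monotonicity, convex nonlinearities, solutions of infinite energy, Phragm\'en--Lindel\"of alternative.}

\section{Introduction}

We are concerned with the shape of classical solutions of
\begin{equation}\label{P}
-\Delta u=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma:=\partial\Omega\setminus\{0\},
\end{equation}
where $\Omega=\{x\in\R^N: R_-<|x|<R_+\}$, $N\ge2$ and $0\le R_-<R_+\le\infty$. Balls and the whole space are included by deleting the origin. Write $x=(r\cos\vartheta,r\sin\vartheta,x'')$ with $x''\in\R^{N-2}$, and set $\Omega^*=\Omega\cup\Gamma$. We always assume that $f(x,t)$ does not depend on $\vartheta$, that $f$ and $f'=\partial_tf$ are locally H\"older continuous in $\Omega^*\times\R$, and that $u\in C^2(\Omega)\cap C(\Omega^*)$. Convexity always refers to the variable $t$. The main case is $N=2$, where $f=f(|x|,t)$.

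Fix an integer $k\ge1$. A function is \emph{$k$-invariant} if it has period $2\pi/k$ in $\vartheta$. The index $m_k(u)$ of a $k$-invariant solution is the supremum of the dimensions of the spaces of $k$-invariant functions in $C^1_c(\Omega)$ on which
\[
Q(\varphi)=\int_\Omega|\nabla\varphi|^2-f'(x,u)\varphi^2
\]
is negative definite. We ask when a bound on $m_k(u)$ implies the following property.
\begin{itemize}
\item[(S)] Either $u$ does not depend on $\vartheta$, or there is $\vartheta_0$ such that $u$ is even in $\vartheta-\vartheta_0$ and $\partial_\vartheta u<0$ in $\{x\in\Omega: r>0,\ \vartheta_0<\vartheta<\vartheta_0+\pi/k\}$.
\end{itemize}

For $k=1$ and $N=2$ this is foliated Schwarz symmetry. Its connection with the Morse index, for convex $f$ or convex $f'$, goes back to Pacella \cite{P} and Pacella and Weth \cite{PW} in bounded domains. Gladiali, Pacella and Weth \cite{GPW} treated unbounded domains under the assumption $|\nabla u|\in L^2(\Omega)$. For $N=2$ and arbitrary $k$, Gladiali \cite[Theorems 1.1--1.3]{G} proved (S) for regular solutions with $m_k(u)\le2$ when $f$ or $f'$ is convex, again assuming $|\nabla u|\in L^2(\Omega)$ if $\Omega$ is unbounded. Later work concerns systems in bounded cylindrically symmetric domains \cite{DP}, and solutions of index at most one in sectors \cite{GG}, where unbounded sectors are handled by truncating the angular derivative.

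Finite energy is a real restriction. It excludes, for example, every solution of $-\Delta u=|x|^\alpha e^u$ in $\R^2$. On the other hand, harmonic polynomials show that some condition at infinity is necessary. We find the optimal one. It involves only the angular oscillation of $u$. Let $\bar u$ be the mean of $u$ with respect to $\vartheta$, let $A_R=\{R<|x|<2R\}$, and put
\[
D(R)=\Big(\frac1{R^2}\int_{A_R}(u-\bar u)^2\Big)^{1/2}.
\]
For $\gamma>0$ we say that $u$ satisfies $(G_\gamma)$ if
\[
\liminf_{R\to\infty}R^{-\gamma}D(R)=0\ \text{ when }R_+=\infty,\qquad
\liminf_{R\to0}R^{\gamma}D(R)=0\ \text{ when }R_-=0 .
\]

\begin{theorem}\label{t1}
Let $f$ be convex and let $u$ be a $k$-invariant solution of \eqref{P} with $m_k(u)\le2$. If $(G_\gamma)$ holds with $\gamma=\frac{\sqrt3}2k$, then $u$ satisfies {\rm(S)}.
\end{theorem}

When the derivative is convex, faster growth is allowed.

\begin{theorem}\label{t2}
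Let $f'$ be convex and let $u$ be a $k$-invariant solution of \eqref{P} with $m_k(u)\le2$. If $(G_\gamma)$ holds with $\gamma=k$, then $u$ satisfies {\rm(S)}.
\end{theorem}

The condition at the origin holds whenever $u$ is bounded there. Since $D(R)^2\le4\int_{A_R}|\nabla u|^2$, the condition at infinity holds if $\int_{A_R}|\nabla u|^2=o(R^{2\gamma})$. Thus the three theorems of \cite{G} are special cases. In the plane it is enough that $u=o(|x|^\gamma)$ at infinity and $u=o(|x|^{-\gamma})$ at the origin; in particular all bounded solutions are covered.

Neither exponent can be improved, and the theorems fail at the exponents themselves.

\begin{theorem}\label{t3}
Let $k\ge1$. In each of the following cases there are a smooth $f=f(|x|,t)$ and a smooth $k$-invariant solution $u$ in $\R^2$, with $m_k(u)\le2$, for which {\rm(S)} fails:
\begin{itemize}
\item[(a)] $f$ is convex and $u=O(|x|^{\sqrt3k/2})$ at infinity;
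\item[(b)] both $f$ and $f'$ are convex and $u=O(|x|^k)$ at infinity.
\end{itemize}
There are corresponding examples in $\R^N$ for every $N\ge3$, with $f=f(r,x'',t)$ and $D(R)=O(R^{\sqrt3k/2})$, respectively $D(R)=O(R^k)$.
\end{theorem}

The truncation arguments of \cite{GPW,G} need $\partial_\vartheta u/|x|\in L^2$. Our main step is to show that convexity turns slow growth into decay, so that this integrability becomes a conclusion.

\begin{theorem}\label{t4}
Let $f$ be convex and $\gamma=\frac{\sqrt3}2k$, or let $f'$ be convex and $\gamma=k$. Let $u$ be a $k$-invariant solution of \eqref{P} with $m_k(u)<\infty$. If $R_+=\infty$, then either $\liminf_{R\to\infty}R^{-\gamma}D(R)>0$ or
\[
\int_{|x|>R}\frac{(\partial_\vartheta u)^2}{|x|^2}=O(R^{-2\gamma})\qquad\text{as }R\to\infty .
\]
If $R_-=0$, then either $\liminf_{R\to0}R^{\gamma}D(R)>0$, or the same integral over $\{|x|<R\}$ is $O(R^{2\gamma})$ as $R\to0$.
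\end{theorem}

A dichotomy of this kind for \emph{radial} stable solutions of autonomous equations is due to Villegas \cite{V}. As there and in \cite{CC}, we obtain the alternative from a weighted Hardy inequality. The difficulty is to find the weight. If $f'$ is convex, it is built from the first two angular derivatives of $u$. If $f$ is convex, we use a nonlocal function, defined through the first order trigonometric polynomials which touch $u$ from below on each circle. A two-point argument, in the spirit of \cite{AC}, shows that this function is a subsolution of the linearized equation with a gain of $\frac34k^2|x|^{-2}$. The number $\frac34=1-\frac14$ is the gap between the first two Dirichlet eigenvalues of a circle cut at one point. The example in Theorem \ref{t3}(a) produces such a cut.

Convexity cannot be dropped even for bounded solutions: the saddle solution of the planar Allen--Cahn equation has Morse index one \cite{S} and violates (S) with $k=1$. We do not determine the best exponents under the stronger assumption $m_k(u)\le1$, nor for $N\ge3$ in the smaller class $f=f(|x|,t)$.

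Section \ref{s2} reduces Theorems \ref{t1} and \ref{t2} to Theorem \ref{t4}, which is proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the examples. In Section \ref{s6} we show that $(G_\gamma)$ is automatic for the model equations in the plane.

\section{Notations and preliminary results}\label{s2}

In Sections \ref{s2}--\ref{s4}, $u$ is a $k$-invariant solution with $m:=m_k(u)<\infty$, and all functions defined on $\Omega$ are $k$-invariant. We use the angle $\theta=k\vartheta$, in which they have period $2\pi$, and we often display only this variable. A \emph{circle} is a set on which $r$ and $x''$ are constant, and a bar denotes the mean over circles. We put
\[
q=|\nabla\theta|^2=\frac{k^2}{r^2},\qquad\text{so that}\quad|\nabla\varphi|^2\ge q\varphi_\theta^2\ge\frac{k^2}{|x|^2}\varphi_\theta^2 .
\]
We write $t^\pm=\max\{\pm t,0\}$, $V=f'(x,u)$ and $L=-\Delta-V$, and $Q(\cdot,\cdot)$ is the bilinear form of $Q$. By averaging over the rotations, weak equations and inequalities for $L$ need only be tested against $k$-invariant functions. Constants $C$ do not depend on $R$.

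By Schauder theory $u$ and $u_\theta$ belong to $C^2(\Omega^*)$, with $Lu_\theta=0$ in $\Omega$ and $u_\theta=0$ on $\Gamma$. If $f$ is convex and $v$ is a rotation or reflection of $u$ in the variable $\theta$, then
\begin{equation}\label{cvx}
L(u-v)=f(x,u)-f(x,v)-f'(x,u)(u-v)\le0 .
\end{equation}
If $f'$ is convex, then
\begin{equation}\label{trap}
2(t-\tau)\big(f(x,t)-f(x,\tau)\big)\le(t-\tau)^2\big(f'(x,t)+f'(x,\tau)\big).
\end{equation}

Let $\mathcal T$ be the space of $k$-invariant Lipschitz functions which have compact support in $\Omega^*$ and vanish on $\Gamma$. By density, $Q$ has index $m$ on $\mathcal T$. Put $\Omega_R=\Omega\cap\{1/R<|x|<R\}$. Fix $R_0$ so large that $\Gamma\subset\{1/R_0<|x|<R_0\}$ and that $\Omega_{R_0}$ supports a negative subspace of dimension $m$. The components of $\Omega\setminus\overline{\Omega_{R_0}}$, if there are any, are the \emph{ends} of $\Omega$. Then $Q(\varphi)\ge0$ for every $\varphi\in\mathcal T$ supported in an end.

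A \emph{cut-off} is a Lipschitz function of $|x|$ with compact support in $\Omega^*$. If $\eta$ is a cut-off, and $z$ is locally Lipschitz in $\Omega^*$ and vanishes on $\Gamma$, then
\begin{equation}\label{loc}
Q(\eta z)=\int_\Omega|\nabla\eta|^2z^2+Q(z,\eta^2z).
\end{equation}
We call such a $z$ \emph{admissible} if $Q(z,\eta^2z)\le0$ for every cut-off $\eta$. This is the case if $Lz=0$, or if $z$ is the positive part of a weak subsolution of $L$. A linear combination of admissible functions whose pairwise products vanish is admissible.

The second part of the next lemma uses a computation known in one dimension from work of Laugesen and Pugh; see \cite[Theorem 14.1]{L}.

\begin{lemma}\label{l:second}
If $f$ is convex, then $L(-u_{\theta\theta})\le0$ weakly. If $f'$ is convex, then $u_{\theta\theta}$ is admissible.
\end{lemma}

\begin{proof}
Differentiating $-\Delta u_\theta=Vu_\theta$ in the sense of distributions gives
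\[
Q(u_{\theta\theta},\varphi)=-\int_\Omega V\,(u_\theta\varphi)_\theta\qquad(\varphi\in\mathcal T).
\]
Fix a circle and let $g=f(x,\cdot)$ on it. If $g$ is smooth, then
\begin{gather*}
-\int_0^{2\pi}g'(u)(u_\theta\varphi)_\theta\,d\theta=\int_0^{2\pi}g''(u)u_\theta^2\varphi\,d\theta,\\
-\int_0^{2\pi}g'(u)(u_\theta u_{\theta\theta})_\theta\,d\theta=-\frac13\int_0^{2\pi}g'''(u)u_\theta^4\,d\theta .
\end{gather*}
The first quantity is nonnegative if $g$ is convex and $\varphi\ge0$. The second is nonpositive if $g'$ is convex. By mollification the left-hand sides have these signs also for $g\in C^1$. Integration over all circles proves the lemma.
\end{proof}

Let $\mathcal N$ be the set of admissible $z$ with $z/|x|\in L^2(\Omega)$. Put $\Omega'=\Omega_{2R_0}$. Let $\varphi_1,\dots,\varphi_m$ be orthogonal $k$-invariant Dirichlet eigenfunctions of $L$ in $\Omega'$ with negative eigenvalues $\lambda_1,\dots,\lambda_m$, extended by zero, where $\varphi_1>0$ in $\Omega'$ if $m\ge1$. Green's formula gives
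\begin{equation}\label{green}
Q(z,\varphi_i)=\lambda_i\int_{\Omega'}z\varphi_i+\int_{\partial\Omega'}z\,\partial_\nu\varphi_i .
\end{equation}
We shall use unique continuation: a solution of $Lz=0$ in a connected open set which vanishes on a nonempty open subset is zero.

\begin{lemma}\label{l:N}
There is $c_0>0$ such that every $z\in\mathcal N$ has the following properties.
\begin{itemize}
\item[(i)] If $Q(z,\varphi_i)=0$ for $1\le i\le m$, then $Lz=0$ in $\Omega$.
\item[(ii)] If $z\not\equiv0$, then $|\{z\ne0\}\cap\Omega'|\ge c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take cut-offs $\eta_n$ with $\eta_n=1$ on $\Omega_n$ and $|\nabla\eta_n|\le C/|x|$. By \eqref{loc}, $\limsup_n Q(\eta_nz)\le0$.

(i) We argue as in \cite{GPW}. The form $Q$ is nonnegative on the $Q$-orthogonal complement of $\varphi_1,\dots,\varphi_m$ in $\mathcal T$, and this complement contains $\eta_nz$ for large $n$. Let $\varphi\in\mathcal T$ and let $\varphi'$ be its projection on the complement. For large $n$,
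\[
Q(z,\varphi)^2=Q(\eta_nz,\varphi')^2\le Q(\eta_nz)\,Q(\varphi').
\]
Hence $Q(z,\varphi)=0$.

(ii) The first Dirichlet eigenfunction of $L$ in a spherical shell is $k$-invariant. So on an end $Q$ is nonnegative on all test functions, invariant or not. Consequently $L$ has a positive solution $\zeta$ there (see \cite[Theorem 1]{FS}), and
\[
|\nabla\varphi|^2-V\varphi^2\ge\operatorname{div}(\varphi^2\nabla\zeta/\zeta).
\]
Integrating this over $\Omega\setminus\Omega'$ and using the trace inequality in $\Omega'$, we get
\[
Q(\varphi)\ge\frac12\int_{\Omega'}|\nabla\varphi|^2-C\int_{\Omega'}\varphi^2\qquad(\varphi\in\mathcal T).
\]
With $\varphi=\eta_nz$ this gives $\|z\|_{H^1(\Omega')}\le C\|z\|_{L^2(\Omega')}$, with $C$ independent of $z$. The Sobolev and H\"older inequalities yield (ii) unless $z=0$ in $\Omega'$. In that case $z\equiv0$ by (i) and unique continuation.
\end{proof}

The next proposition contains what we need from the method of \cite{PW,GPW,G}. The functions $z_\psi$ and the antipodal argument come from these papers. We give a proof adapted to our setting.

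\begin{proposition}\label{p:sym}
If $f$ or $f'$ is convex, $m\le2$ and $u_\theta/|x|\in L^2(\Omega)$, then {\rm(S)} holds.
\end{proposition}

\begin{proof}
Let $\sigma_\psi$ be the reflection $\theta\mapsto2\psi-\theta$, and put
\[
w_\psi=u-u\circ\sigma_\psi,\qquad H_\psi=\{x\in\Omega:r>0,\ \sin(\theta-\psi)>0\},\qquad y_\psi=w_\psi^+\chi_{H_\psi}.
\]
The set $H_\psi$ consists of $k$ congruent connected sectors, and $w_\psi=w_{\psi+\pi}$ vanishes on $\partial H_\psi\setminus\{0\}$. If $f$ is convex let $z_\psi=y_\psi$; this function is admissible by \eqref{cvx}. Otherwise let $z_\psi=y_\psi+y_\psi\circ\sigma_\psi$. Then, with $v=u\circ\sigma_\psi$,
\[
Q(z_\psi,\eta^2z_\psi)=\int_{H_\psi}\eta^2w_\psi^+\big[2\big(f(x,u)-f(x,v)\big)-\big(f'(x,u)+f'(x,v)\big)w_\psi\big]\le0
\]
by \eqref{trap}. In both cases $z_\psi z_{\psi+\pi}=0$, and $z_\psi\in\mathcal N$ by the Poincar\'e inequality on circles.

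\smallskip
\noindent\emph{Step 1: $w_\psi\equiv0$ for some $\psi$.}
Suppose not. The set $Z=\{\psi:z_\psi\equiv0\}$ is closed. If $\psi\in Z$, then $w_\psi<0$ in $H_\psi$ by the strong maximum principle, so $|\{z_{\psi'}\ne0\}\cap\Omega'|\to0$ as $\psi'\to\psi$. By Lemma \ref{l:N}(ii), $Z$ is open. It cannot contain both $\psi$ and $\psi+\pi$, so it is empty.

Let $\beta_\psi=-Q(z_\psi,\varphi_1)$ if $m\ge1$, and $\beta_\psi=1$ if $m=0$. By \eqref{green} and Lemma \ref{l:N}(ii), $\beta_\psi>0$. The functions
\[
\xi_\psi=\beta_{\psi+\pi}z_\psi-\beta_\psi z_{\psi+\pi}\in\mathcal N
\]
are nonzero, satisfy $\xi_{\psi+\pi}=-\xi_\psi$, and are $Q$-orthogonal to $\varphi_1$ if $m\ge1$. If $m=2$, then $Q(\xi_\psi,\varphi_2)$ is continuous in $\psi$ by \eqref{green}, and therefore has a zero. In all cases Lemma \ref{l:N}(i) gives a $\psi$ with $L\xi_\psi=0$.

If $f$ is convex, $\xi_\psi$ vanishes on the nonempty open set $\{w_\psi<0\}$. In the other case $\xi_\psi$ vanishes on the flat sides of $H_\psi$ and is even across them, so $\xi_\psi\chi_{H_\psi}$ is also a solution in $\Omega\cap\{r>0\}$. Either way unique continuation gives $\xi_\psi\equiv0$, a contradiction.

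\smallskip
\noindent\emph{Step 2: monotonicity.}
Let $w_\psi\equiv0$. Then $u_\theta$ is odd under $\sigma_\psi$ and vanishes on $\partial H_\psi\setminus\{0\}$. Suppose that it changes sign in $H_\psi$. Then $u_\theta^\pm\chi_{H_\psi}$ and $u_\theta^\pm\chi_{H_{\psi+\pi}}$ are four nonzero elements of $\mathcal N$ whose pairwise products vanish. Some nontrivial combination of three of them is $Q$-orthogonal to all the $\varphi_i$. It solves $Lz=0$ and vanishes where the fourth is positive, which is impossible. By the strong maximum principle, $u_\theta$ is therefore zero or of strict sign in $H_\psi$. This is (S), with $k\vartheta_0$ equal to $\psi$ or $\psi+\pi$.
\end{proof}

Theorems \ref{t1} and \ref{t2} follow at once from Proposition \ref{p:sym} and Theorem \ref{t4}. We now prepare the proof of the latter. First we test stability with the length of a vector of admissible functions, as is done with $|\nabla u|$ in \cite{SZ}.

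\begin{lemma}\label{l:pair}
Let $X,Y$ be admissible, with $XY_\theta=X^2$. Let $\eta_1,\eta_2$ be cut-offs supported in an end, and let $\lambda$ be a function of $|x|$ such that $\lambda\eta_1$ and $\lambda\eta_2$ are bounded. Then
\begin{equation}\label{pair}
\int\frac{k^2}{|x|^2}\Big(4\lambda\eta_1\eta_2X^2-\lambda^2(\eta_1^2X^2+\eta_2^2Y^2)\Big)\le\int|\nabla\eta_1|^2X^2+|\nabla\eta_2|^2Y^2 .
\end{equation}
If $\overline{A_R}$ lies in an end and $\eta\ge0$ is a cut-off supported in $\overline{A_R}$ with $|\nabla\eta|\le5/R$, then
\begin{equation}\label{cacc}
\int\eta^4X^2\le C\int\eta^2Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $P_1=\eta_1X$, $P_2=\eta_2Y$, $P=(P_1^2+P_2^2)^{1/2}$ and $J=P_1\partial_\theta P_2-P_2\partial_\theta P_1$. Almost everywhere on $\{P>0\}$,
\[
|\nabla P_1|^2+|\nabla P_2|^2-|\nabla P|^2=\frac{|P_1\nabla P_2-P_2\nabla P_1|^2}{P^2}\ge\frac{k^2}{|x|^2}(2\lambda J-\lambda^2P^2).
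\]
The first and last expressions vanish almost everywhere on $\{P=0\}$. Integration by parts on circles gives $\bar J=2\eta_1\eta_2\overline{X^2}$. Now \eqref{pair} follows from $Q(P)\ge0$ and \eqref{loc}.

Take $\eta_1=\eta^3$, $\eta_2=K\eta^2$, and $\lambda=K/\eta$ where $\eta>0$. Then \eqref{pair} gives
\[
\int\frac{k^2}{|x|^2}\big(3K^2\eta^4X^2-K^4\eta^2Y^2\big)\le\frac{25}{R^2}\int9\eta^4X^2+4K^2\eta^2Y^2 .
\]
For a large constant $K$ this implies \eqref{cacc}.
\end{proof}

We use the smaller shells $A_R'=\{\frac65R<|x|<\frac95R\}$ and $A_R''=\{\frac75R<|x|<\frac85R\}$.

\begin{lemma}\label{l:alt}
Let $E$ be an end and $\gamma>0$. Suppose that a continuous function $M\ge u_\theta^2/4$ satisfies
\begin{align}
\gamma^2\int\frac{\eta^2M}{|x|^2}&\le\int|\nabla\eta|^2M&&\text{for all cut-offs $\eta$ supported in }E,\label{hardy}\\
\int_{A_R''}M&\le C\int_{A_R}(u-\bar u)^2&&\text{whenever }\overline{A_R}\subset E.\label{size}
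\end{align}
Then the alternative of Theorem \ref{t4} holds on $E$.
\end{lemma}

\begin{proof}
Let $s=|\log|x||$, and let $\mu$ be the image under $s$ of the measure $M|x|^{-2}dx$ on $E$. Then \eqref{hardy} reads $\gamma^2\int\eta^2d\mu\le\int(\eta')^2d\mu$. Suppose that the lower limit in Theorem \ref{t4} is zero. With $\ell=\log\frac87$, \eqref{size} gives
\[
\liminf_{T\to\infty}e^{-2\gamma T}\mu([T,T+\ell])=0 .
\]
Fix $s_0>1+\log R_0$ and let $s_0<S<T$. Let $\eta$ increase linearly from $0$ to $1$ on $[s_0-1,s_0]$, equal $1$ on $[s_0,S]$, equal $e^{-\gamma(s-S)}$ on $[S,T]$, and decrease linearly to $0$ on $[T,T+\ell]$. The integrals over $[S,T]$ cancel, so
\[
\gamma^2\mu([s_0,S])\le\mu([s_0-1,s_0])+\ell^{-2}e^{2\gamma(S-T)}\mu([T,T+\ell]).
\]
Letting $T\to\infty$ along a suitable sequence, and then $S\to\infty$, we find $\mu([s_0,\infty))<\infty$.

We may now use functions $\eta$ which are constant for large $s$. Keep $\eta$ unchanged on $[s_0-1,s_0]$ and take $\eta=e^{\gamma(\min\{s,S\}-s_0)}$ for $s\ge s_0$. This gives
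\[
\gamma^2e^{2\gamma(S-s_0)}\mu([S,\infty))\le\mu([s_0-1,s_0]),
\]
which is the asserted decay.
\end{proof}

\section{The case of $f$ convex}\label{s3}

Throughout this section $f$ is convex. For $h\in\R/2\pi\mathbb Z$ define
\[
c(x,h)=\frac{u(\theta)-u(\theta+h)+u_\theta(\theta)\sin h}{1-\cos h}\quad(h\ne0),\qquad c(x,0)=-u_{\theta\theta}(x).
\]
For $0<|h|\le\pi$, Taylor's formula gives
\begin{equation}\label{taylor}
c(x,h)=-\frac{h^2}{1-\cos h}\int_0^1(1-\tau)u_{\theta\theta}(\theta+\tau h)\,d\tau+\frac{\sin h-h}{1-\cos h}\,u_\theta(\theta).
\end{equation}
Hence $c$ is continuous, and locally Lipschitz in $x$ uniformly in $h$. We set
\[
X=\max_hc(\cdot,h),\qquad Y=-u_\theta,\qquad\phi=\Phi(X,Y),
\]
where
\[
\Phi(\rho\cos\omega,\rho\sin\omega)=\rho\cos\frac\omega2\qquad(\rho\ge0,\ |\omega|\le\pi).
\]
The function $\Phi$ is Lipschitz and homogeneous of degree one. It is smooth where it is positive, and there
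\begin{equation}\label{Phi}
\Phi_X=\cos^3\frac\omega2,\qquad D^2\Phi=\frac34\,\Phi\;d\omega\otimes d\omega .
\end{equation}
Since $|\sin\omega|\le2\cos\frac\omega2$ and $\Phi$ is nondecreasing in $X$, we have
\begin{equation}\label{bounds}
\tfrac14u_\theta^2\le\phi^2\le(X^+)^2+u_\theta^2 .
\end{equation}

We need a standard criterion for subsolutions. Let $v$ be continuous and $F$ locally H\"older continuous. Suppose that near every point $x_0$ there are continuous functions $\tilde v\le v$ and $\tilde F$ such that
\[
\tilde v(x_0)=v(x_0),\qquad \tilde F(x_0)\ge F(x_0),\qquad \Delta\tilde v\ge\tilde F\ \text{ weakly}.
\]
Then $\Delta v\ge F$ weakly. Indeed, if $\Delta P=F-\e$ in a ball, then $v-P$ has no interior local maximum. As any harmonic function may be added to $P$, the function $v-P$ is subharmonic, and we let $\e\to0$.

The following proposition is the main point of the paper.

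\begin{proposition}\label{p:main}
The function $\phi$ satisfies $L\phi\le-\dfrac{3k^2}{4|x|^2}\,\phi$ weakly in $\Omega$.
\end{proposition}

\begin{proof}
We verify the criterion at a point $x_0$. If $\phi(x_0)=0$, the zero function touches $\phi$ from below. So let $\phi(x_0)>0$; in particular $r>0$ at $x_0$. Choose $h_0\in[0,2\pi)$ with $X(x_0)=c(x_0,h_0)$.

We shall choose a $C^1$ function $\tilde X\le X$ near $x_0$, with equality at $x_0$. Then $\tilde\phi=\Phi(\tilde X,Y)$ touches $\phi$ from below. Let $(\rho,\omega)$ be the polar coordinates of $(\tilde X,Y)$. By \eqref{Phi}, Euler's identity and $LY=0$,
\begin{equation}\label{chain}
L\tilde\phi=\cos^3\frac\omega2\;L\tilde X-\frac34\tilde\phi\,|\nabla\omega|^2\le\cos^3\frac\omega2\;L\tilde X-\frac34q\,\tilde\phi\,\omega_\theta^2
\end{equation}
weakly near $x_0$. Here $\rho^2\omega_\theta=\tilde XY_\theta-Y\tilde X_\theta$.

\smallskip
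\noindent{\bf Case 1: $h_0=0$.}
Take $\tilde X=-u_{\theta\theta}=Y_\theta$. By Lemma \ref{l:second}, $L\tilde X\le0$. From \eqref{taylor},
\[
c(x_0,h)=-u_{\theta\theta}-\frac h3(u_{\theta\theta\theta}+u_\theta)+o(h).
\]
Since $h=0$ is a maximum point, $\tilde X_\theta=-Y$ at $x_0$, and so $\omega_\theta(x_0)=1$. By \eqref{chain}, $L\tilde\phi$ is bounded above by a continuous function whose value at $x_0$ is $-\frac34q\phi$.

\smallskip
\noindent{\bf Case 2: $h_0\ne0$.}
Put $\psi=\theta(x_0)+h_0/2$ and $\delta=\psi-\theta$, so that $0<\delta<\pi$ near $x_0$. Take $\tilde X(x)=c(x,2\delta)$, which is of class $C^2$. Let
\[
\alpha=(\tilde X-Y_\theta)(x_0)=X(x_0)-c(x_0,0)\ge0 .
\]
The definition of $c$ can be written as
\begin{equation}\label{defc}
u(\theta)-u(\theta+h)=(1-\cos h)\,c+Y\sin h .
\end{equation}
Applying $\partial_\theta-\partial_h$ we find $c_\theta-c_h+Y=(c-Y_\theta)\cot\frac h2$. Since $c_h(x_0,h_0)=0$, it follows that
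\begin{equation}\label{first}
\tilde X_\theta+Y=\alpha\cot\delta,\qquad\omega_\theta=1-\frac{\alpha\sin(\omega+\delta)}{\rho\sin\delta}\qquad\text{at }x_0 .
\end{equation}

With $h=2\delta$, \eqref{defc} becomes $u-u\circ\sigma_\psi=(1-\cos2\delta)\tilde X+Y\sin2\delta$. We apply $L$ and use \eqref{cvx}, $LY=0$ and $\Delta\theta=0$:
\[
0\ge2\sin^2\delta\;L\tilde X+4q\big[(\tilde X_\theta+Y)\sin2\delta-(\tilde X-Y_\theta)\cos2\delta\big].
\]
By \eqref{first} the bracket equals $\alpha$ at $x_0$. Thus $L\tilde X\le-2q\alpha/\sin^2\delta$ there. We insert this in \eqref{chain}, together with $\omega_\theta^2\ge2\omega_\theta-1$ and \eqref{first}. At $x_0$ we obtain
\[
L\tilde\phi+\frac34q\tilde\phi\le-\frac{q\alpha\cos(\omega/2)}{\sin^2\delta}\Big[2\cos^2\frac\omega2-\frac32\sin\delta\,\sin(\omega+\delta)\Big].
\]
The right-hand side is nonpositive, because
\[
\sin\delta\,\sin(\omega+\delta)=\frac{\cos\omega-\cos(\omega+2\delta)}2\le\cos^2\frac\omega2 .
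\]

Since $q\ge k^2/|x|^2$, the criterion applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4} for convex $f$]
We apply Lemma \ref{l:alt} with $M=\phi^2$. For a cut-off $\eta$ supported in an end, \eqref{loc} and Proposition \ref{p:main} give
\[
0\le Q(\eta\phi)\le\int|\nabla\eta|^2\phi^2-\frac{3k^2}4\int\frac{\eta^2\phi^2}{|x|^2},
\]
which is \eqref{hardy}. In view of \eqref{bounds}, it remains to prove \eqref{size}.

Let $U=\max_h\big(u-u(\cdot+h)\big)\ge0$. By \eqref{cvx} and the criterion above, $LU\le0$, so $U$ is admissible. Moreover $U_\theta=u_\theta$, and on each circle $U^2\le C\|u_\theta\|_{L^2(d\theta)}\|u-\bar u\|_{L^2(d\theta)}$. We use \eqref{cacc} for the pair $(u_\theta,U)$, with $\eta=1$ on $A_R'$:
\[
\int\eta^4u_\theta^2\le C\int\eta^2U^2\le C\Big(\int\eta^4u_\theta^2\Big)^{1/2}\Big(\int_{A_R}(u-\bar u)^2\Big)^{1/2}.
\]
Therefore
\begin{equation}\label{H1}
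\int_{A_R'}u_\theta^2\le C\int_{A_R}(u-\bar u)^2 .
\end{equation}
By Lemma \ref{l:second}, \eqref{cacc} applies also to the pair $((u_{\theta\theta})^-,-u_\theta)$. With $\eta=1$ on $A_R''$ and $\eta=0$ outside $A_R'$, it gives
\[
\int_{A_R''}\big((u_{\theta\theta})^-\big)^2\le C\int_{A_R'}u_\theta^2 .
\]
Finally, \eqref{taylor} shows that $X^+\le C\mathcal M\big((u_{\theta\theta})^-\big)+C|u_\theta|$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in $\theta$. Since $\mathcal M$ is bounded on $L^2(d\theta)$, the last two estimates and \eqref{bounds} imply \eqref{size}.
\end{proof}

This completes the proof of Theorem \ref{t1}.

\section{The case of $f'$ convex}\label{s4}

\begin{proof}[Proof of Theorem \ref{t4} for convex $f'$]
We apply Lemma \ref{l:alt} with $M=u_{\theta\theta}^2+u_\theta^2$. By Lemma \ref{l:second}, the pair $(u_{\theta\theta},u_\theta)$ satisfies the assumptions of Lemma \ref{l:pair}. With $\eta_1=\eta_2=\eta$ and $\lambda=1$, \eqref{pair} becomes
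\[
\int\frac{k^2}{|x|^2}\eta^2\big(3u_{\theta\theta}^2-u_\theta^2\big)\le\int|\nabla\eta|^2M .
\]
Wirtinger's inequality gives $\overline{u_\theta^2}\le\overline{u_{\theta\theta}^2}$. So the mean of $3u_{\theta\theta}^2-u_\theta^2$ on each circle is at least $\overline M$, and \eqref{hardy} holds with $\gamma=k$.

By \eqref{cacc}, $\int_{A_R''}u_{\theta\theta}^2\le C\int_{A_R'}u_\theta^2$. Hence \eqref{size} follows once we prove \eqref{H1} in the present case. Put $v_h=u-u(\cdot+h)$ and denote the mean over $h$ by $\langle\cdot\rangle$. On a fixed circle, symmetrization in the two points $\theta$ and $\theta+h$ and \eqref{trap} give
\[
\int_0^{2\pi}\langle v_hLv_h\rangle\,d\theta\le0 .
\]
Thus, by \eqref{loc}, $\langle Q(\eta v_h)\rangle\le\int|\nabla\eta|^2P^2$, where
\[
P=\langle v_h^2\rangle^{1/2}=\Big((u-\bar u)^2+\overline{(u-\bar u)^2}\Big)^{1/2}.
\]
Every directional derivative satisfies $|\partial(\eta P)|^2\le\langle|\partial(\eta v_h)|^2\rangle$. In the angular direction we have the stronger inequality
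\[
P_\theta^2\le u_\theta^2=\langle(\partial_\theta v_h)^2\rangle-\overline{u_\theta^2}.
\]
Consequently, for a cut-off $\eta$ supported in an end,
\[
0\le Q(\eta P)\le\langle Q(\eta v_h)\rangle-\int\frac{k^2}{|x|^2}\eta^2u_\theta^2\le2\int|\nabla\eta|^2(u-\bar u)^2-\int\frac{k^2}{|x|^2}\eta^2u_\theta^2 .
\]
Taking $\eta=1$ on $A_R'$ and $\eta=0$ outside $A_R$ proves \eqref{H1}.
\end{proof}

This completes the proof of Theorem \ref{t2}.

\section{Optimality of the growth conditions}\label{s5}

We prove Theorem \ref{t3}. In the plane we use the conformal coordinates $s=k\log r$ and $\theta=k\vartheta$ on the cylinder $\R\times(\R/2\pi\mathbb Z)$. With $f=k^2r^{-2}g$, the equation becomes
\begin{equation}\label{cyl}
-\Delta u=g(s,u),\qquad\Delta=\partial_s^2+\partial_\theta^2,
\end{equation}
and $Q$ is a positive multiple of $\int(|\nabla\varphi|^2-g'(s,u)\varphi^2)\,ds\,d\theta$. In both examples $g=0$ and $u$ is bounded near $s=-\infty$, so $u$ extends harmonically across the origin. In both, the difference $u(s,0)-u(s,\pi)$ changes sign. This is incompatible with (S), under which its sign depends only on the distances of $0$ and $\pi$ from $k\vartheta_0$.

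\subsection{Proof of Theorem \ref{t3}(a)}
We first construct the linearized operator, then $u_\theta$, and finally $g$.

\smallskip
\noindent\emph{Step 1: a radial potential.}
For a function $W(s)$ vanishing on $(-\infty,0]$, let $a$ be the solution of
\[
a''=(1-W)a,\qquad a(s)=e^s\ \text{ for }s\le0 .
\]
If $W=2\chi_{(0,2)}$ on $(-\infty,4]$, then $a=\cos s+\sin s$ on $[0,2]$, and a direct computation gives
\begin{equation}\label{signs}
a>0\ \text{ on }(-\infty,2],\qquad a(3)<0,\qquad a'(3)<0 .
\end{equation}
By approximation in $L^1$ we can fix a smooth $W\ge0$ for which \eqref{signs} holds and
\begin{gather*}
W=0\ \text{ on }(-\infty,0]\cup[2,4],\qquad W\le2\ \text{ on }[0,2],\\
W<\tfrac14\ \text{ on }[4,\infty),\qquad W=\tfrac14-e^{-s}\ \text{ on }[5,\infty).
\end{gather*}
Then $a\le a(3)<0$ on $[3,\infty)$. Since $a''=(\frac34+e^{-s})a$ for $s\ge5$, we have $a=O(e^{\sqrt3s/2})$ as $s\to\infty$. Fix $s_1\in(2,3)$ such that $a>0$ on $(-\infty,s_1]$.

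Consider $T=-\Delta-W$ with Dirichlet conditions on the strip $\Sigma=\R\times(0,\pi)$. Its essential spectrum lies in $[\frac34,\infty)$. Its kernel is trivial: on the modes $\sin n\theta$ with $n\ge2$ it is positive, and for $n=1$ an element of the kernel would be a multiple of $a\sin\theta\notin L^2$. So $T$ is invertible in $L^2$. Summing local $W^{2,3}$ estimates, we see that it is an isomorphism from
\[
\mathcal X=(H^1_0\cap W^{2,2}\cap W^{2,3})(\Sigma)\quad\text{onto}\quad\mathcal Y=(L^2\cap L^3)(\Sigma).
\]
By the Sobolev embedding, $|z|\le C\|z\|_{\mathcal X}\sin\theta$ for $z\in\mathcal X$.

\smallskip
\noindent\emph{Step 2: two thin barriers.}
Let $\zeta$ be smooth and even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\e<1$ put $b_\e(\theta)=\e^{-5/4}\zeta(\theta/\e)$ on $[-\pi,\pi]$, extended periodically. Then
\[
\|b_\e\sin\theta\|_{L^3(-\pi,\pi)}\le C\e^{1/12},\qquad\int_{-\pi}^\pi b_\e\to\infty\quad\text{as }\e\to0 .
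\]
Let $0\le\mu_1(\e)\le\mu_2(\e)\le\dots$ be the periodic eigenvalues of $-\partial_\theta^2+b_\e$. As $\e\to0$, normalized eigenfunctions with bounded eigenvalues have uniformly convergent subsequences, whose limits vanish at $\theta=0$. Hence $\liminf_{\e\to0}\mu_j(\e)\ge j^2/4$, the $j$-th Dirichlet eigenvalue of $(0,2\pi)$.

Take smooth functions $0\le\chi_1,\chi_2\le1$, supported in $(-1,s_1)$ and in $(3,\infty)$ respectively, with $\chi_1=1$ on $[0,2]$ and $\chi_2=1$ on $[4,\infty)$. Define
\[
B(s,\theta)=\chi_1(s)\,b_{\e_0}(\theta)+\chi_2(s)\,b_{\e(s)}(\theta-\pi).
\]
Given $\delta>0$, we choose the number $\e_0$ and the smooth positive function $\e(s)$ so small that
\[
\mu_3(\e_0)\ge2,\qquad\mu_1(\e(s))\ge W(s)\ \text{ for }s\ge4,\qquad\|(1+|a|)B\sin\theta\|_{\mathcal Y}\le\delta .
\]

The form $\int|\nabla\varphi|^2+(B-W)\varphi^2$ on the cylinder has index at most two. Indeed, each circle with $s\notin[0,2]$ gives a nonnegative contribution. On $[0,2]$ we have $B-W\ge b_{\e_0}-2$, and the Neumann eigenvalues of $-\Delta+b_{\e_0}-2$ on this part of the cylinder are
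\[
\mu_j(\e_0)+\frac{n^2\pi^2}4-2\qquad(j\ge1,\ n\ge0).
\]
They can be negative only if $n=0$ and $j\le2$.

\smallskip
\noindent\emph{Step 3: the solution and the nonlinearity.}
Multiplication by $B$ maps $\mathcal X$ to $\mathcal Y$ with norm at most $C\delta$. For small $\delta$ we can therefore solve
\[
(T+B)z=-Ba\sin\theta,\qquad\|z\|_{\mathcal X}\le C\delta .
\]
The odd periodic extension of $v=a\sin\theta+z$ is a smooth solution of $-\Delta v=(W-B)v$ on the cylinder, and $|v/\sin\theta-a|\le C\delta$. Thus, for small $\delta$ and $0<\theta<\pi$,
\[
v>0\ \text{ if }-1\le s\le s_1,\qquad v<0\ \text{ if }s\ge3 .
\]

Let $u$ be defined by $u_\theta=v$ and $\bar u=0$. Both $u$ and $B$ are even in $\theta$. On $[0,\pi]$, if $-1\le s\le s_1$, then $u$ is strictly increasing and $B$ is nonincreasing. If $s\ge3$, then $u$ is strictly decreasing and $B$ is nondecreasing. For all other $s$ we have $B=0$. Hence
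\[
W-B=\beta(s,u)
\]
with $\beta(s,\cdot)$ nondecreasing. We extend $\beta(s,\cdot)$ by constants outside the range of $u(s,\cdot)$. The function $\beta$ is smooth. This is because $B$ does not depend on $\theta$ near the lines $\theta=0$ and $\theta=\pi$, while $u_\theta\ne0$ between these lines for $s$ near the supports of $\chi_1$ and $\chi_2$.

By the equation for $v$, the function $\nu=-\Delta u-\int_0^u\beta(s,\tau)\,d\tau$ depends only on $s$. So $u$ solves \eqref{cyl} with the smooth convex nonlinearity
\[
g(s,t)=\nu(s)+\int_0^t\beta(s,\tau)\,d\tau .
\]
For $s\le-1$ we have $\beta=0$, and $\nu=0$ because $\bar u=0$. Since $g'(s,u)=W-B$, Step 2 gives $m_k(u)\le2$. The bound $|u|\le C(1+|a|)$ gives $u=O(|x|^{\sqrt3k/2})$. Finally $u(1,0)<u(1,\pi)$ and $u(3,0)>u(3,\pi)$. \qed

\subsection{Proof of Theorem \ref{t3}(b)}
We construct a bounded nonradial solution which is nondegenerate among even functions, and then add a small harmonic function with the opposite orientation. We identify the cylinder conformally with the sphere $S^2$ minus its poles. If $g$ has compact support in $s$, then \eqref{cyl} is an equation with smooth coefficients on $S^2$. Eigenvalues of linearized operators are understood on $S^2$.

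\smallskip
\noindent\emph{Step 1: the linear problem.}
Put $T_n=-\partial_s^2+n^2-W$. We take a nonzero smooth $W\ge0$ supported in $(0,\frac1{10})$, multiplied by the constant for which the lowest eigenvalue of $T_1$ in $L^2(\R)$ is zero. Let $a>0$ be the eigenfunction; it decays exponentially. Testing $T_1\ge0$ with $e^{-|s|}$ gives $\int W\le2e^{1/5}<10$. Hence $\int Wy^2<\int(y')^2$ whenever $y(0)=0$ and $y\not\equiv0$. The form of $T_0$ is thus positive on a hyperplane, and it is negative on constants. It follows that $-\Delta-W$ has exactly one negative eigenvalue, with a radial eigenfunction, and that its kernel is spanned by $a\cos\theta$ and $a\sin\theta$.

For $n=0,2$ and exponentially decaying $p$, let $T_n^{-1}p$ be the unique bounded solution of $T_ny=p$. Put
\[
I(p)=-\int_\R p\,\big(T_0^{-1}p+\tfrac12T_2^{-1}p\big)\,ds .
\]
As $T_0a=-a$ and $T_2a=3a$, we have $I(a)=\frac56\int a^2>0$. The Green functions of $T_0$ and $T_2$ are bounded by $C(1+|s|)(1+|s'|)$. So, truncating $a$ and using dominated convergence, we find $p\in C_c^\infty(\R)$ with $p\ge0$ and $I(p)>0$. Let $\chi=p/a^2$.

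\smallskip
\noindent\emph{Step 2: bifurcation.}
Consider
\[
-\Delta u=\lambda Wu+\chi u^2
\]
among functions in $C^{2,1/2}(S^2)$ which are even in $\theta$. At $(\lambda,u)=(1,0)$ the kernel of the linearization is spanned by $a\cos\theta$, and the transversality condition $\int Wa^2\ne0$ holds. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch of solutions
\[
u_\e=\e a\cos\theta+\e^2u_2+O(\e^3),\qquad\lambda(\e)=1+l_1\e+l_2\e^2+O(\e^3).
\]
The equation at order $\e^2$ gives $l_1=0$ and, modulo the kernel,
\[
u_2=\tfrac12T_0^{-1}p+\tfrac12(T_2^{-1}p)\cos2\theta .
\]
Solvability at order $\e^3$ gives $l_2\int Wa^2=I(p)$. Hence $l_2>0$.

Let $L_\e$ be the linearized operator at $u_\e$. Its second even eigenvalue $\kappa(\e)$ tends to zero, with an eigenfunction $\varphi_\e\to a\cos\theta$. Differentiating the equation along the branch gives $L_\e\partial_\e u_\e=\lambda'(\e)Wu_\e$. As in \cite{CR2}, we test this with $\varphi_\e$:
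\[
\kappa(\e)\int_{S^2}\varphi_\e\,\partial_\e u_\e=\lambda'(\e)\int Wu_\e\varphi_\e\,ds\,d\theta .
\]
So $\kappa(\e)>0$ for small $\e>0$. The second odd eigenvalue is positive at $\e=0$, and hence for small $\e$. We fix a small $\e>0$. Then the first even eigenvalue of $L_\e$ is negative, the second even and second odd eigenvalues are positive, and $u_\e(0,0)>u_\e(0,\pi)$.

\smallskip
\noindent\emph{Step 3: perturbation.}
Let $g(s,t)=\lambda(\e)W(s)t+\chi(s)t^2$. Both $g$ and $g'$ are convex. Since $L_\e$ is invertible on even functions, the implicit function theorem gives, for small $\delta>0$, a smooth even solution $y$ on $S^2$, close to $u_\e$, of
\[
-\Delta y=g(s,\,y-\delta e^s\cos\theta).
\]
Then $u=y-\delta e^s\cos\theta$ solves \eqref{cyl}, and $u=O(|x|^k)$. For small $\delta$ its linearization still has at most one negative even eigenvalue and at most one negative odd eigenvalue. So $m_k(u)\le2$. Finally $u(0,0)>u(0,\pi)$, whereas $u(s,0)<u(s,\pi)$ for large $s$. \qed

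\subsection{Higher dimensions}
Let $u,f$ be one of the planar examples, and let $\gamma$ be its growth exponent. In both cases $f'(r,u)$ is bounded above. Choose $\Lambda>0$ with $2\Lambda\ge\sup f'(r,u)$, and put $\Theta=e^{-\Lambda|x''|^2/2}$. The function $u\Theta$ solves \eqref{P} in $\R^N$ with the nonlinearity
\[
\Theta f(r,t/\Theta)+\big((N-2)\Lambda-\Lambda^2|x''|^2\big)t,
\]
which has the same convexity properties as $f$. The linearized operator is the sum of the planar one and of a harmonic oscillator in $x''$. The oscillator has the simple eigenvalue $0$, and its other eigenvalues are at least $2\Lambda$. Therefore $m_k(u\Theta)\le2$. Clearly (S) fails and $D(R)=O(R^\gamma)$. This completes the proof of Theorem \ref{t3}. \qed

\section{Applications}\label{s6}

For the standard nonlinearities in the plane, a finite index already implies $(G_\gamma)$ for every $\gamma>0$. Below, $K\ge0$ and $W$ are locally H\"older continuous on $[0,\infty)$. No sign or growth condition is imposed on $W$.

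\begin{theorem}\label{t:app}
Let $u$ be a $k$-invariant classical solution of $-\Delta u=f(|x|,u)$ in $\R^2$, or outside a disc centered at the origin with zero boundary values. Assume one of the following:
\begin{itemize}
\item[(a)] $f=W(|x|)t+K(|x|)g(t)$, where $g(t)=|t|^{p-1}t$ with $p\ge2$ or $g(t)=\sinh t$, and $\liminf_{r\to\infty}r^2K(r)>0$;
\item[(b)] $f=K(|x|)e^t$, and $\liminf_{r\to\infty}r^nK(r)>0$ for some $n>0$.
\end{itemize}
If $m_k(u)\le2$, then $u$ satisfies {\rm(S)}.
\end{theorem}

\begin{proof}
In both cases $f'$ is convex, so by Theorem \ref{t2} it suffices to bound $D(R)$. Let $R$ be large and $A_R^*=\{R/2<|x|<4R\}$. Take a cut-off $0\le\eta\le1$, equal to $1$ on $A_R^*$ and supported in $\{R/4\le|x|\le8R\}$, with $|\nabla\eta|\le C/R$.

(a) We have $g'(t)t^2-g(t)t\ge c|t|^{p+1}$ with $c>0$, where $p=3$ if $g=\sinh$. Let $j=\frac{p+1}{p-1}$. From $Q(\eta^ju)\ge0$, \eqref{loc} and H\"older's inequality,
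\[
\int\eta^{2j}|u|^{p+1}\le C\int\eta^{2j-2}u^2\le C\Big(\int\eta^{2j}|u|^{p+1}\Big)^{\frac2{p+1}}R^{\frac{2(p-1)}{p+1}} .
\]
So $\int_{A_R}|u|^{p+1}\le CR^2$, and $D(R)\le C$.

(b) From $Q(\eta)\ge0$ we get $\|\Delta u\|_{L^1(A_R^*)}=\int_{A_R^*}Ke^u\le C$. The lower bound on $K$ and Jensen's inequality give $R^{-2}\int_{A_R^*}u^+\le C\log R$. Summing the bound on $\Delta u$ over dyadic shells gives $|r\bar u'(r)|\le C\log r$, and so $|\bar u(r)|\le C\log^2r$ for large $r$. Since $|u|=2u^+-u$, we obtain $R^{-2}\int_{A_R^*}|u|\le C\log^2R$. The fundamental solution in the plane is locally square integrable, so the interior estimate for the Laplacian yields
\[
D(R)\le CR^{-2}\int_{A_R^*}|u|+C\|\Delta u\|_{L^1(A_R^*)}\le C\log^2R .\qedhere
\]
\end{proof}

In case (b), a solution in $\R^2$ satisfies $-r\bar u'(r)\ge c>0$ for large $r$. It therefore never has $|\nabla u|\in L^2$, and the results of \cite{GPW,G} do not apply to it. The nonradial alternative in (S) does occur. For $K=|x|^{2k-2}$ and $z=x_1+ix_2$, consider the solutions
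\[
u=\log\frac{8k^2}{(1+|z^k-z_0|^2)^2},\qquad z_0\in\mathbb C\setminus\{0\},
\]
from the classification of Prajapat and Tarantello \cite{PT}. They have $m_k(u)=1$, because the map $z\mapsto z^k-z_0$ and stereographic projection turn $Q$ into a multiple of the form of $-\Delta_{S^2}-2$.

\end{document}
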